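\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{que}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Removing Countable Singular Sets]{Removing Countable Singular Sets
with Level Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a compact PL $n$-manifold embeds in $\R^m$, $m\geq n+3$,
whenever it admits a continuous map to $\R^m$ with countable singular
set. This answers a question of Yashchenko in every codimension greater
than two. Melikhov had answered it in the metastable range
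$m\geq 3(n+1)/2$. We also obtain an embedding: (1) for compact
topological manifolds of dimension $n\geq 5$; and (2) for closed PL
manifolds when the singular set and its image are only assumed to be
$0$-dimensional. The proofs combine topographical methods with the
Cell-like Approximation Theorem.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{singular set} of a map $f:N\to\R^m$ is
$$S(f)=\{x\in N \mid f^{-1}(f(x))\neq\{x\}\}.$$
Yashchenko asked whether a smooth manifold that admits a map to $\R^m$
with countable singular set must embed in $\R^m$ (see
\cite[Problem 1.2]{Melikhov}). The map is merely continuous and its
singular set may be dense, so it need not be one-to-one on any open set.
Melikhov \cite{Melikhov} used an obstruction in equivariant stable
cohomotopy to give an affirmative answer for PL $n$-manifolds in the
metastable range $m\geq 3(n+1)/2$. We know of no later improvement.

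We show here that the answer is affirmative for all compact PL
$n$-manifolds, and hence for all compact smooth ones, as soon as
$m\geq n+3$ (Theorem \ref{main}). The embedding obtained is PL. There is
a version for topological manifolds (Theorem \ref{top}), and for closed
PL manifolds countability can be weakened to $0$-dimensionality (Theorem
\ref{closed}). Our method does not reach codimensions one and two.

The starting point is an idea of Halverson and Repov\v s \cite{HR}, who
introduced it to detect codimension one manifold factors. They split a
map into $X\times\R$ into a spatial map and a level map. When the
intersections of the spatial maps are confined to a $0$-dimensional set,
they make the level map one-to-one on that set. Applied to $f$, this
gives at once an embedding of $N$ in $\R^m\times\R$. Our task is to
dispose of the additional coordinate, and the level map is also the tool
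for that. It orders every point inverse of $f$, and thereby tells us how
to pass an arc through each of them in an upper semicontinuous way. We
span the images of these arcs by ribbons, and then shrink all the arcs
and all the ribbons at once.

\section{Singular Sets and Earlier Results}

All spaces are separable and metrizable, all maps are continuous, and
$I=[0,1]$. Manifolds may have boundary. We regard $\R^m$ as a subset of
the sphere $\Sph^m$.

Yashchenko's question arose from the following theorem, which we quote
from \cite[Theorem 1.1]{Melikhov}.

\begin{thm}[Yashchenko]\label{Ya}
Suppose that a compactum $N$ has no map to $\R^m$ with countable singular
set. Then there is a subset $X\subset N$ such that
$f(X)\cap f(N-X)\neq\emptyset$ for every map $f:N\to\R^m$.
\end{thm}

\noindent Thus an affirmative answer characterizes embeddability by the
possibility of separating each subset from its complement. The known
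facts closest to our work are these:

\begin{itemize}
\item In codimension at least three, a double point of a PL map of a
connected manifold with finite singular set can be removed by joining its
preimages by an arc and spanning the image of the arc by a disk. This is
the device of Penrose, Whitehead and Zeeman \cite{PWZ}. Our arcs and
ribbons are modeled on it.
\item In the metastable range, a map of a PL manifold with countable
singular set can be approximated by maps with finite singular sets, which
can then be removed \cite[Theorems 7.2 and 7.4]{Melikhov}.
\item The question has a negative answer for polyhedra, as Yashchenko
observed. Every compact $n$-polyhedron has a map to $\R^{2n}$ with finite
singular set, but not every one embeds there.
\item If a PL embedding is required, some restriction on the codimension
is necessary. The Poincar\'e homology sphere embeds topologically in
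$\R^4$ by \cite{Freedman}, but by Rokhlin's theorem it has no PL
embedding there.
\end{itemize}

\begin{defn}
A map $f$ is \emph{$0$-singular} if $\dim S(f)\leq 0$ and
$\dim f(S(f))\leq 0$.
\end{defn}

Every map with countable singular set is $0$-singular. A condition on
$f(S(f))$ alone would be of no use, since any closed $n$-manifold maps
onto $\Sph^n\subset\R^{n+1}$ with a single nondegenerate point inverse.

\section{General Position and Extension Theorems}

\begin{defn}
A compact subset $F$ of a manifold $M$ is \emph{$k$-avoidable} if every
map into $M$ of a compact polyhedron of dimension at most $k$ can be
approximated by maps into $M-F$.
\end{defn}

We use the following standard examples in a compact manifold $M$.

\begin{enumerate}
\item[(A1)] The boundary $\partial M$ is $k$-avoidable for every $k$.
\item[(A2)] A compactum of dimension at most $\dim M-2$ is $1$-avoidable.
Indeed, it is nowhere dense and separates no connected open subset of
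$\Int M$.
\item[(A3)] Points are $2$-avoidable if $\dim M\geq 3$. Subpolyhedra of
$\Sph^m$ of dimension at most $m-3$ are $2$-avoidable.
\end{enumerate}

We also need three classical theorems. For the second and the third see
also \cite{DV}.

\begin{thm}[Kuratowski \cite{Kuratowski}]\label{Kur}
Let $A$ be closed in a compactum $T$ with $\dim(T-A)\leq 1$. Every map
from $A$ to a connected, locally path connected space extends over $T$.
\end{thm}

\begin{thm}[\v Stan'ko \cite{Stanko}]\label{St}
Let $m\geq 5$ and let $Y\subset\R^m$ be a compactum with
$\dim Y\leq m-3$. There is an embedding of $Y$ in $\R^m$ whose image is
locally $1$-coconnected ($1$-LCC), and consequently $2$-avoidable in
$\Sph^m$.
\end{thm}

\begin{thm}[Miller \cite{Miller}]\label{Mi}
If $m\geq n+3$, every topological embedding of a compact PL $n$-manifold
in $\R^m$ can be approximated by PL embeddings.
\end{thm}

The next lemma is a routine Baire category argument, which we include in
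the form needed.

\begin{lem}[General Position Lemma]\label{GP}
Let $A$ be closed in a compactum $T$ with $\dim(T-A)\leq k$. Let $M$ be a
compact manifold with $\dim M\geq 2k+1$, and let $F_1,F_2,\ldots$ be
$k$-avoidable in $M$. Then every map $g:T\to M$ can be approximated by a
map $g'$ so that:
\begin{enumerate}
\item $g'=g$ on $A$;
\item $g'$ is one-to-one on $T-A$; and
\item $g'(T-A)\cap F_i=\emptyset$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
The maps $T\to M$ that agree with $g$ on $A$ form a complete metric space
$\mathcal C$. Write $T-A$ as an increasing union of compacta $C_j$. Let
$\mathcal O_j\subset\mathcal C$ consist of the maps that send $C_j$ into
$M-(F_1\cup\dots\cup F_j)$ and identify no two points of $C_j$ at distance
at least $1/j$. This set is open.

To see that it is dense, let $h\in\mathcal C$. Since $M$ is an ANR,
$h|_{C_j}$ can be approximated by a composition $C_j\to K\to M$, where $K$
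is a compact polyhedron of dimension at most $k$ and the first map has
point inverses of diameter less than $1/j$. Move the second map off
$F_1,\dots,F_j$ in turn, each move being so small that the earlier ones
are not undone. Then approximate it by an embedding, which is possible
because $\dim M\geq 2k+1$. We have obtained a map on the closed set
$A\sqcup C_j$ that equals $h$ on $A$ and is as close to $h$ as we wish.
Again because $M$ is an ANR, it extends to an element of $\mathcal O_j$
close to $h$.

By Baire's theorem $\bigcap_j\mathcal O_j$ is dense, and its elements
satisfy (1)--(3).
\end{proof}

\section{Tools for Shrinking Decompositions}

Recall that a space has the \emph{disjoint disks property} (DDP) if any
map of $D^2\sqcup D^2$ into it can be approximated by one under which the
two disks have disjoint images. We abbreviate ``upper semicontinuous'' to
usc. Our reference for decompositions is \cite{Daverman}.

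\begin{thm}[Cell-like Approximation Theorem \cite{Edwards,Daverman,DH}]
\label{Ed}
Let $G$ be a cell-like usc decomposition of a manifold $M$ without
boundary, $\dim M\geq 5$. If $M/G$ is finite-dimensional and has the DDP,
then the quotient map $M\to M/G$ can be approximated by homeomorphisms.
\end{thm}

Both of our decompositions, one in the domain and one in the range, will
come from the following lemma. By a \emph{dense family of disk pairs} in
$M$ we mean a countable set of embeddings $D^2\sqcup D^2\to\Int M$ that is
dense in the space of all maps $D^2\sqcup D^2\to M$.

\begin{lem}[Decomposition Lemma]\label{dec}
Let $P:T\to Y$ be a surjective map of compacta, and let $\Sigma\subset Y$
be a countable union of compacta of dimension at most $0$. Suppose that
$P^{-1}(y)$ is contractible for $y\in\Sigma$ and is a point for
$y\notin\Sigma$. Let $g:T\to M$ be a map to a compact manifold which is
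one-to-one on $P^{-1}(\Sigma)$ and sends this set into $\Int M$. Let $G$
consist of the sets $g(P^{-1}(y))$, $y\in\Sigma$, and the remaining points
of $M$. Then:
\begin{enumerate}
\item $G$ is a cell-like usc decomposition and $M/G$ is
finite-dimensional;
\item if $\dim M\geq 5$ and the images of some dense family of disk pairs
in $M$ miss $g(P^{-1}(\Sigma))$, then $(\Int M)/G$ is homeomorphic to
$\Int M$.
\end{enumerate}
\end{lem}

\begin{proof}
The sets $g(P^{-1}(y))$, $y\in\Sigma$, are pairwise disjoint contractible
compacta. The equivalence relation that defines $G$ is the union of the
diagonal of $M\times M$ and the set
$$\{(g(t),g(t'))\mid P(t)=P(t')\},$$
because the points of $Y-\Sigma$ contribute only diagonal pairs to this
set. The relation is therefore compact, so $G$ is usc.

Let $\pi:M\to M/G$ be the quotient map. There is a map $c:Y\to M/G$ with
$cP=\pi g$, and $c$ is one-to-one on $\Sigma$. Hence $c(\Sigma)$ is a
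countable union of compacta of dimension at most $0$, and
$\dim c(\Sigma)\leq 0$. Over the complement of $c(\Sigma)$ the closed map
$\pi$ is one-to-one, so this complement is homeomorphic to a subset of
$M$. Thus $\dim M/G\leq\dim M+1$, which proves (1).

For (2), note that $\Int M$ is a union of elements of $G$. Since $\pi$ is
cell-like, any map $D^2\sqcup D^2\to(\Int M)/G$ is approximated by maps
$\pi\alpha$ with $\alpha:D^2\sqcup D^2\to\Int M$ (see
\cite[Section 16]{Daverman}). We may take $\alpha$ from the given family.
Then $\alpha$ is an embedding that misses the nondegenerate elements of
$G$, so $\pi\alpha$ is an embedding. Hence $(\Int M)/G$ has the DDP, and
Theorem \ref{Ed} applies.
\end{proof}

\section{Topographies and Their Hulls}\label{Hulls}

In this section and the next, $N$ is a compact connected $n$-manifold,
$n\geq 3$, and $f:N\to\R^m$ is a $0$-singular map with $m\geq n+3$. We put
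$$S=S(f),\qquad Y=f(N),\qquad \Sigma=f(S),$$
and we assume that $S\subset\Int N$. The sets
$$\Sigma_k=\{y\in Y\mid \diam f^{-1}(y)\geq 1/k\}
\quad\text{and}\quad S_k=f^{-1}(\Sigma_k)$$
are compact and have dimension at most $0$. They increase with $k$, and
their unions are $\Sigma$ and $S$, respectively.

Following \cite{HR}, we regard $f$ as the \emph{spatial map} of a
\emph{topographical map pair} $(f,\tau)$, whose \emph{level map}
$\tau:N\to\R$ we are free to choose. We choose it as in the proof that the
crinkled ribbons property detects manifold factors \cite[Section 8]{HR}.

\begin{lem}\label{level}
There is a level map $\tau:N\to\R$ that is one-to-one on $S$.
\end{lem}

\begin{proof}
Let $\mathcal U_k$ be the set of maps $N\to\R$ that identify no two points
of $S_k$ at distance at least $1/k$. It is open. Given any map $\tau$ and
$\varepsilon>0$, split $S_k$ into finitely many disjoint compacta of
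diameter less than $1/k$, on each of which $\tau$ varies by less than
$\varepsilon/2$. Replace $\tau$ on these compacta by distinct constants
within $\varepsilon$ of $\tau$, and extend the change over $N$ by Tietze's
theorem. This shows that $\mathcal U_k$ is dense. Any
$\tau\in\bigcap_k\mathcal U_k$ is as required.
\end{proof}

Fix such a level map. Then $(f,\tau)$ embeds $N$ in $Y\times\R$, and we
identify $N$ with its image.

\begin{defn}
The \emph{hull} of $(f,\tau)$ is
$$H=\{(y,t)\in Y\times\R \mid
\min\tau(f^{-1}(y))\leq t\leq\max\tau(f^{-1}(y))\}.$$
We write $p:H\to Y$ for the projection, and $H_y=p^{-1}(y)$.
\end{defn}

\begin{prop}\label{hull}
The hull has the following properties:
\begin{enumerate}
\item $H$ is a compactum containing $N$, and $p|_N=f$;
\item $H_y$ is an arc for $y\in\Sigma$ and a point of $N$ for
$y\notin\Sigma$, so that $p^{-1}(\Sigma)=S\cup(H-N)$;
\item $\dim(H-N)\leq 1$; and
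\item $\dim Y\leq n$.
\end{enumerate}
\end{prop}

\begin{proof}
The set $H$ is the image of the compactum
$\{(x,x')\in N\times N\mid f(x)=f(x')\}\times I$ under the map
$$(x,x',s)\mapsto\bigl(f(x),(1-s)\tau(x)+s\tau(x')\bigr).$$
This gives (1). Statement (2) holds because $\tau$ is one-to-one on $S$.
Statement (3) holds because $H-N\subset\Sigma\times\R$.

By the countable closed sum theorem, $\dim H\leq n$. The map $p$ has
contractible point inverses, so by the Vietoris--Begle theorem the
integral cohomological dimension of $Y$ is at most $n$. As a subset of
$\R^m$, the compactum $Y$ is finite-dimensional. Alexandroff's theorem now
gives (4).
\end{proof}

\begin{remark}
Infinitely many point inverses of $f$, all of about the same size, may
accumulate on a part of a larger one. Arcs chosen through them one at a
time then need not converge into the arc chosen through the larger one.
The level map avoids this difficulty, since it makes all the choices
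simultaneously and yields the single compactum $H$.
\end{remark}

\section{Arcs and Ribbons}

We first carry the arcs of the hull into $N$.

\begin{prop}\label{arcs}
There is a retraction $r:H\to N$ that is one-to-one on $H-N$ and sends
$H-N$ into $\Int N-S$. For any such $r$, the sets
$$A_y=r(H_y),\qquad y\in\Sigma,$$
are the nondegenerate elements of a cell-like usc decomposition $G$ of $N$
with finite-dimensional quotient. If $S$ is countable and $n\geq 5$, then
$r$ can be chosen so that $(\Int N)/G$ is homeomorphic to $\Int N$.
\end{prop}

\begin{proof}
By Proposition \ref{hull}(3) and Theorem \ref{Kur}, the identity of $N$
extends to a retraction $H\to N$. The sets $\partial N$ and $S_k$ are
$1$-avoidable in $N$ by (A1) and (A2). The General Position Lemma, with
$T=H$, $A=N$ and $k=1$, gives a retraction $r$ as stated. Any such $r$
fixes $S$, so it is one-to-one on $p^{-1}(\Sigma)=S\cup(H-N)$ and sends
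this set into $\Int N$. The assertion about $G$ follows from Lemma
\ref{dec}(1), applied with $P=p$ and $g=r$.

Suppose now that $S$ is countable and $n\geq 5$. Before choosing $r$,
apply the General Position Lemma with $T=D^2\sqcup D^2$, $A=\emptyset$ and
$k=2$, taking for the $F_i$ the boundary and the points of $S$. This gives
a dense family of disk pairs in $N$ whose images miss $S$. Each of these
images is $2$-dimensional, and so is $1$-avoidable by (A2). We may
therefore choose $r$ so that $r(H-N)$ misses all of them as well. Lemma
\ref{dec}(2) completes the proof.
\end{proof}

The images $f(A_y)$ contain loops, so they cannot be shrunk in $\R^m$ as
they stand. We span them by ribbons, one for each component of $H_y-N$.

\begin{thm}[Ribbons Theorem]\label{ribbons}
If $G$ is any decomposition given by Proposition \ref{arcs}, then $N/G$
embeds in $\R^m$.
\end{thm}

\begin{proof}
Composing $f$ with an embedding of $Y$ changes none of $S$, $H$, $r$ and
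$G$, up to the evident identifications. We have $m\geq 6$ and
$\dim Y\leq n\leq m-3$. So by Theorem \ref{St} we may assume that $Y$ is
$2$-avoidable in $\Sph^m$. By PL general position there is then a dense
family $\mathcal D$ of PL disk pairs in $\Sph^m$ whose images miss $Y$.
Each of these images is $2$-avoidable by (A3).

\medskip
{\bf Step 1: the abstract ribbons.} Let $T$ be the compactum obtained by
attaching $H\times I$ to $Y$ along $(N\times I)\cup(H\times\{1\})$ by the
map $(h,s)\mapsto p(h)$. As a set,
$$T=Y\ \sqcup\ \bigl((H-N)\times[0,1)\bigr).$$
The map $p$ and the identity of $Y$ induce a surjection $P:T\to Y$. If
$y\notin\Sigma$, then $P^{-1}(y)$ is a point. If $y\in\Sigma$, then
$P^{-1}(y)$ is obtained from $H_y\times I$ by collapsing
$((H_y\cap N)\times I)\cup(H_y\times\{1\})$ to a point. The homotopy
$(h,s)\mapsto(h,\max\{s,u\})$, $u\in I$, induces a contraction of it.

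\medskip
{\bf Step 2: placing the ribbons in $\Sph^m$.} Let $B\subset T$ be the
union of $Y$ and the image of $H\times\{0\}$. It is closed, and
$T-B=(H-N)\times(0,1)$ has dimension at most $2$. Define $g:B\to\R^m$ by
$$g(y)=y\quad(y\in Y),\qquad g(h,0)=f(r(h))\quad(h\in H).$$
The two formulas agree where they must, since $f(r(h))=f(h)=p(h)$ for
$h\in N$. Extend $g$ over $T$ by Tietze's theorem. By the General Position
Lemma with $A=B$, $k=2$ and $M=\Sph^m$, we may arrange that $g$ is
one-to-one on $T-B$, and that $g(T-B)$ misses $Y$ and the images of all
members of $\mathcal D$.

We claim that $g$ is one-to-one on
$$P^{-1}(\Sigma)=\Sigma\ \sqcup\ \bigl((H-N)\times\{0\}\bigr)\ \sqcup\
\bigl((H-N)\times(0,1)\bigr).$$
It sends the first part identically onto $\Sigma$. It sends the second
part injectively into $Y-\Sigma$, because $r$ sends $H-N$ injectively into
$N-S$, and $f$ sends $N-S$ injectively onto $Y-\Sigma$. It sends the third
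part injectively into $\Sph^m-Y$. This proves the claim.

Put $Z_y=g(P^{-1}(y))$ for $y\in\Sigma$. The same description shows that
$$Z_y\cap Y=\{y\}\cup f(r(H_y-N)).$$
Since $r(H_y-N)$ misses $S$, it follows that
\begin{equation}\label{match}
f^{-1}(Z_y)=f^{-1}(y)\cup r(H_y-N)=A_y .
\end{equation}

\medskip
{\bf Step 3: shrinking.} By Lemma \ref{dec}(1), the sets $Z_y$ are the
nondegenerate elements of a cell-like usc decomposition $G'$ of $\Sph^m$.
They lie in $Y\cup g(T-B)$, which misses the images of the members of
$\mathcal D$. By Lemma \ref{dec}(2), $\Sph^m/G'$ is homeomorphic to
$\Sph^m$.

Let $\pi':\Sph^m\to\Sph^m/G'$ be the quotient map, and let $x\neq x'$ be
points of $N$. Then $\pi'f(x)=\pi'f(x')$ exactly when $f(x)$ and $f(x')$
lie in the same $Z_y$. (If $f(x)=f(x')$, this point is some $y\in\Sigma$,
and $y\in Z_y$.) By \eqref{match}, this happens exactly when $x$ and $x'$
lie in the same $A_y$. Hence $\pi'f$ induces a one-to-one map of the
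compactum $N/G$ into $\Sph^m/G'$. It is not onto, for it misses the
projections of the members of $\mathcal D$. Therefore $N/G$ embeds in
$\R^m$.
\end{proof}

\section{Embedding Theorems}

The restriction of a map to a component of $N$ has a singular set
contained in the original one, and different components can be embedded in
disjoint balls. So in each proof of this section we assume that $N$ is
connected.

\begin{thm}\label{top}
Let $N$ be a compact topological $n$-manifold, $n\geq 5$, and let
$m\geq n+3$. If some map $f:N\to\R^m$ has countable singular set, then $N$
embeds in $\R^m$.
\end{thm}

\begin{proof}
If $\partial N\neq\emptyset$, choose a collar of it. All but countably
many levels of the collar miss $S(f)$. Cut $N$ along such a level and
restrict $f$ to the remaining copy of $N$. In this way we may assume that
$S(f)\subset\Int N$.

Choose $G$ by Proposition \ref{arcs} so that $(\Int N)/G$ is homeomorphic
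to $\Int N$. By the Ribbons Theorem, $\Int N$ embeds in $\R^m$. Finally,
$N$ embeds in $\Int N$ by a push along a collar.
\end{proof}

When the singular set is uncountable, it may contain a wild Cantor set of
$N$, and then $N/G$ need not be a manifold. For closed PL manifolds we can
recover $N$ from $N/G$ by means of the following two results.

\begin{thm}[Quinn {\cite[Theorem 3.1.1]{Quinn}}]\label{Qu}
A compact $1$-LCC ANR of dimension at most $m-3$ in $\R^m$, $m\geq 6$, has
a compact manifold mapping cylinder neighborhood.
\end{thm}

\begin{thm}[Browder, Casson, Haefliger, Sullivan and Wall
{\cite[Corollary 11.3.4]{Wall}}]\label{BCHSW}
Let $N$ be a closed PL $n$-manifold and let $V$ be a compact PL
$m$-manifold, where $m\geq 6$ and $m\geq n+3$, such that
$\pi_1(\partial V)\to\pi_1(V)$ is an isomorphism. Then every simple
homotopy equivalence $N\to V$ is homotopic to a PL embedding.
\end{thm}

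\begin{thm}\label{closed}
Let $N$ be a closed PL $n$-manifold and let $m\geq n+3$. If there is a
$0$-singular map $N\to\R^m$, then $N$ has a PL embedding in $\R^m$.
\end{thm}

\begin{proof}
If $n\leq 2$, then $m\geq 2n+1$ and general position suffices. Let
$n\geq 3$, choose $G$ by Proposition \ref{arcs}, and put $X=N/G$. Being a
finite-dimensional cell-like image of $N$, the space $X$ is an
$n$-dimensional ANR, and the quotient map $N\to X$ is a homotopy
equivalence \cite{Daverman}.

By the Ribbons Theorem and Theorem \ref{St}, we may regard $X$ as a
$1$-LCC subset of $\R^m$. Let $V$ be the neighborhood given by Theorem
\ref{Qu}. Since $\dim\partial V\geq 5$, the Product Structure Theorem
\cite[Essay I]{KS} lets us take $V$ to be a PL submanifold of $\R^m$. The
inclusion $\partial V\subset V-X$ is a homotopy equivalence, and
$V-X\subset V$ induces an isomorphism of fundamental groups because $X$ is
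$2$-avoidable.

The maps $N\to X$ and $V\to X$ are both cell-like, so the resulting
homotopy equivalence $N\to V$ is simple \cite{Chapman}. By Theorem
\ref{BCHSW}, $N$ has a PL embedding in $V\subset\R^m$.
\end{proof}

We can now answer Yashchenko's question in codimension at least three.

\begin{thm}\label{main}
Let $N$ be a compact PL $n$-manifold and let $m\geq n+3$. If some map
$N\to\R^m$ has countable singular set, then $N$ has a PL embedding in
$\R^m$.
\end{thm}

\begin{proof}
By Theorem \ref{Mi} it is enough to find a topological embedding. For
$n\geq 5$ this is Theorem \ref{top}, for closed $N$ it follows from
Theorem \ref{closed}, and for $n\leq 2$ it follows from general position.
There remains the case where $n\in\{3,4\}$ and $\partial N\neq\emptyset$.
Then $N$ is smoothable. Hirsch \cite{Hirsch} proved that a connected
smooth $n$-manifold that is not closed embeds in $\R^{2n-1}$, and here
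$2n-1\leq n+3\leq m$.
\end{proof}

The following corollary extends \cite[Corollary 1.3]{Melikhov} beyond the
metastable range.

\begin{cor}
Let $N$ be a compact PL $n$-manifold and let $m\geq n+3$. The following
statements are equivalent:
\begin{enumerate}
\item[(a)] $N$ has a PL embedding in $\R^m$.
\item[(b)] Some map $N\to\R^m$ has countable singular set.
\item[(c)] For every subset $X\subset N$ there is a map $f:N\to\R^m$ with
$f(X)\cap f(N-X)=\emptyset$.
\end{enumerate}
\end{cor}

\begin{proof}
An embedding serves for every $X$, so (a) implies (c). By Theorem
\ref{Ya}, (c) implies (b). By Theorem \ref{main}, (b) implies (a).
\end{proof}

\section{Epilogue}

The hull of Section \ref{Hulls} can be formed in any codimension. The
hypothesis $m\geq n+3$ becomes essential when the $2$-dimensional ribbons
are moved off the $n$-dimensional set $f(N)$. In codimension two one
expects them to meet $f(N)$ in a $0$-dimensional set, and shrinking them
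would then create new singularities. We have not settled the following
questions.

\begin{que}
Let $m=n+1$ or $m=n+2$. If a compact $n$-manifold admits a map to $\R^m$
with countable singular set, does it embed topologically in $\R^m$?
\end{que}

\begin{que}
Does Theorem \ref{closed} hold for manifolds with boundary?
\end{que}

\end{document}
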